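\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\bf (\alph*)}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Lipschitz IFSs on the line]{Typical Lipschitz iterated function systems on the line attain their natural dimension}
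\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Iterated Function Systems (IFS) on the line whose maps are piecewise bi-Lipschitz contractions. Smoothness, injectivity, separation and smallness of the contraction ratios are not assumed, and the derivatives may be discontinuous everywhere. The Hausdorff and box dimensions of such an attractor can differ. We prove that after almost every small $C^\infty$ perturbation both are equal to the minimum of $1$ and the natural dimension, and that the attractor has positive Lebesgue measure if the natural dimension exceeds $1$. Moreover, every ergodic measure of positive entropy projects to an exact dimensional measure of the expected dimension. The key is a dynamical version of Rademacher's theorem: almost surely, all these projected measures simultaneously give zero mass to a prescribed Lebesgue null set.
\end{abstract}
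\maketitle
\tableofcontents

\section{Introduction}

\subsection{Attractors and their natural dimension}
An IFS on the line is a list $\F=\{f_k\}_{k=1}^m$, $m\ge2$, of strict contractions of $\R$. Its attractor $\Lambda^\F$ is the only non-empty compact set with $\Lambda^\F=\bigcup_kf_k(\Lambda^\F)$, see \cite{Hut}. Let $I^\F$ be the smallest compact interval that every $f_k$ maps into itself. For a word $w\in[m]^n$, where $[m]=\{1,\dots,m\}$, put $f_w=f_{w_1}\circ\dots\circ f_{w_n}$ and $I_w=f_w(I^\F)$. Following Prokaj and Simon \cite{PS}, we define the \texttt{natural pressure} and the \texttt{natural dimension} by
\[
\Phi^\F(s):=\limsup_{n\to\infty}\frac1n\log\sum_{w\in[m]^n}|I_w|^s,\qquad s_\F:=\inf\{s>0:\Phi^\F(s)<0\}.
\]
Every IFS satisfies
\begin{equation}\label{upper}
\overline{\dim}_{\rm B}\Lambda^\F\le\min\{1,s_\F\},
\end{equation}
see \cite{Bar} and \cite[Corollary 1.1]{PS}. A basic question of the theory is to what extent the equality
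\begin{equation}\label{goal}
\dim_{\rm H}\Lambda^\F=\dim_{\rm B}\Lambda^\F=\min\{1,s_\F\}
\end{equation}
is typical when the cylinders overlap. It has been studied for three families.
\begin{enumerate}
\item \emph{Self-similar systems.} Hochman \cite{Hoc} proved \eqref{goal} under exponential separation, and Jordan and Rapaport \cite{JR} obtained the analogue for all ergodic measures. It is now known that the absence of exact overlaps is enough \cite{OAI,KK}.
\item \emph{Smooth systems.} For $C^{1+\alpha}$ maps with contraction ratios below $\frac12$, almost every translation satisfies \eqref{goal} by Simon, Solomyak and Urba\'nski \cite{SSU}. Feng and Simon \cite{FS} treated $C^1$ families under a transversality condition, and Rapaport \cite{Rap} treated exponentially separated analytic systems. Li, Pan, Tong and Xu \cite{LPTX} proved the corresponding formula for generic, strongly separated planar systems of class $C^r$, $r>1$.
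\item \emph{Continuous piecewise linear systems (CPLIFS).} Prokaj and Simon \cite{PS} proved \eqref{goal} for typical systems with small non-zero slopes. Prokaj, Raith and Simon \cite{PRS} removed the smallness assumption. The Lebesgue measure of the attractor is studied in \cite{PS2,PR}.
\end{enumerate}
In all these results the derivatives are continuous outside a finite set. Neither side of \eqref{goal} refers to a derivative, however. We show that no continuity of the derivative is needed.

\subsection{Introducing piecewise bi-Lipschitz IFSs}
\begin{definition}
A contraction $f$ of $\R$ is \texttt{piecewise bi-Lipschitz} if, for some $c>0$, the line is a finite union of intervals on each of which $|f(x)-f(y)|\ge c|x-y|$. An IFS of such maps is called a \texttt{PBLIFS}.
\end{definition}
This class contains all CPLIFSs, all $C^1$ systems with derivatives bounded away from zero, and all bi-Lipschitz systems. Its members can behave badly. Baker, Banaji, Feng, Lai and Xiong \cite{BBFLX} constructed two bi-Lipschitz contractions of the line whose attractor has distinct Hausdorff, lower box and upper box dimensions. They also constructed a bi-Lipschitz IFS for which no ergodic measure of positive entropy has an exact dimensional projection.

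We prove that both phenomena are exceptional. \emph{For every PBLIFS, almost every small $C^\infty$ perturbation satisfies \eqref{goal}.} Such a perturbation preserves all points of non-differentiability and all discontinuities of the derivatives. To our knowledge, no typical dimension formula was known at Lipschitz regularity.

The proof in \cite{PS} moves the attractor away from the finitely many breaking points. For a Lipschitz map the points of non-differentiability may form a residual set, and this approach is not available. A second idea is to use Fubini's theorem to show that a \emph{fixed} measure on the symbolic space almost surely misses this null set. That is not enough either, because the measures that realise the natural dimension depend on the perturbation. We need a statement about all invariant measures at once, and this is the content of our Main Proposition.

Our notion of typicality differs from that of \cite{PS}, where the perturbed systems remain piecewise linear, so our theorem does not contain theirs. Translations alone cannot replace our perturbations: in the Appendix we give a CPLIFS for which \eqref{goal} fails for all small translations. We do not know whether translations suffice when all Lipschitz constants are below $\frac12$.

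\subsection{Notations}
The maximal intervals of monotonicity of $f_k$ are its \texttt{laps}, and their finite endpoints are its \texttt{turning points}. We assign each turning point to the lap on its right. Let $D$ be the total number of laps of $f_1,\dots,f_m$, and let $B$ be the total number of turning points.

We write $\Sigma=[m]^{\mathbb N}$, $\sigma$ for the left shift, $u|n=u_1\dots u_n$, and $S_n\varphi=\sum_{p<n}\varphi\circ\sigma^p$. Invariant measures are $\sigma$-invariant probability measures unless we say otherwise. The entropy is $h(\mu)$, see \cite{Wal}, and $\Leb$ is the Lebesgue measure. A measure $\nu$ on $\R$ is \texttt{exact dimensional} of dimension $\alpha$ if $\log\nu(B(x,r))/\log r\to\alpha$ as $r\to0$ for $\nu$-almost every $x$.

\subsection{The steps of our argument}
\begin{enumerate}
\item We prove a transversality estimate that holds for all contraction ratios and also across turning points.
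\item We deduce that only polynomially many words of a given length can send one point very close to another. Hence an orbit that produces entropy rarely returns very close to itself.
\item Along such an orbit, the fine scales of the perturbation act as independent errors. An invariant measure can bias these errors only by carrying information about the perturbation. We show that this information, per symbol, is summable along a rapidly growing sequence of scales. This proves the Main Proposition.
\item By the Main Proposition, the merely measurable potential $\log|f'|$ behaves like a continuous one under weak limits, except on a part that carries almost no entropy. This gives a variational principle for the natural dimension.
\item Transversality then gives the dimension of the measures and of the attractor.
\end{enumerate}
Step (e) follows the method of \cite{PoS,PeS,SSU}. B\'ar\'any, Simon and \'Spiewak \cite{BSS} showed that, for smooth systems, transversality controls all ergodic measures simultaneously. Systems with genuinely independent errors were studied in \cite{PSS,JPS}. Bounding a selection bias by mutual information is a known device in statistics \cite{RZ}.

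\subsection{The organization of the paper}
Section \ref{sec:main} defines the perturbations and states the results. Section \ref{sec:prep} contains the transversality estimate. In Section \ref{sec:thms} we prove the theorems assuming the Main Proposition, which is proved in Section \ref{sec:prop}. The Appendix contains the example on translations and extends the Rademacher theorem to $\R^d$.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Parametrizing the perturbations}
Fix $\psi\in C^\infty(\R)$ with $0\le\psi\le1$, equal to $1$ on $[-1,2]$ and supported in $(-2,3)$. For a dyadic interval $Q=[p2^{-j},(p+1)2^{-j})$ of generation $j\ge1$, let $\psi_Q(x)=\psi(2^jx-p)$. Thus $\psi_Q=1$ on the concentric interval $3Q$, and $\psi_Q=0$ outside $5Q$. Let $\xi=(\xi_{k,Q})$ be independent random variables, uniformly distributed on $[-1,1]$, and denote their law by $\PP$. For $\theta>0$ put
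\begin{equation}\label{noise}
F_k:=f_k+\sum_{j\ge1}a_j\sum_{|Q|=2^{-j}}\xi_{k,Q}\,\psi_Q,\qquad a_j:=\theta\,2^{-j^2}.
\end{equation}
The function $F_k-f_k$ is $C^\infty$, and its $C^r$ norm is $O_r(\theta)$ for every $r$.

Throughout the paper we fix a PBLIFS $\F$ and take any $\theta$ that is small enough for the following to hold. There are constants $0<c<\rho<1$ such that, for every $\xi$, the map $F_k$ is $\rho$-Lipschitz, has the same laps and directions of monotonicity as $f_k$, and satisfies $|F_k(x)-F_k(y)|\ge c|x-y|$ on each lap. We also fix a compact interval $I\ni0$ that all the maps $F_k$ send into itself, for every $\xi$.

The attractor, the natural dimension and the natural pressure of $\F^\xi=\{F_k\}_{k=1}^m$ are denoted by $\Lambda$, $s_\xi$ and $\Phi$. From now on $I_w$ denotes a cylinder interval of $\F^\xi$. The natural projection is $\Pi(u)=\lim_nF_{u|n}(0)$.

\medskip
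\underline{\textbf{Terminology}:} A property holds \texttt{typically} if $\F^\xi$ has it for $\PP$-almost every $\xi$. Since $\F$ is arbitrary, this is typicality in the spirit of prevalence \cite{HSY}.
\medskip

For $r>0$ and $u\in\Sigma$, with $x=\Pi(\sigma u)$, let
\[
\varphi_r(u):=\log\sup_{0<|y-x|\le r}\frac{|F_{u_1}(y)-F_{u_1}(x)|}{|y-x|},\qquad\varphi_0:=\lim_{r\to0}\varphi_r .
\]
These functions take values in $[\log c,\log\rho]$, and $\varphi_0(u)=\log|F_{u_1}'(x)|$ if the derivative exists. The \texttt{Lyapunov exponent} of an invariant measure is $\chi(\mu):=-\int\varphi_0\,d\mu$. It depends on $\xi$. We write $\mathcal E$ for the set of ergodic measures of positive entropy.

\subsection{Our main results}
\begin{theorem}[Main Theorem]\label{main}
Let $\F$ be a PBLIFS. Typically the following hold.
\begin{enumerate}
\item $\dim_{\rm H}\Lambda=\dim_{\rm B}\Lambda=\min\{1,s_\xi\}$.
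\item If $s_\xi>1$, then $\Leb(\Lambda)>0$.
\item $s_\xi=\sup_{\mu\in\mathcal E}h(\mu)/\chi(\mu)$.
\end{enumerate}
\end{theorem}

The proof relies on the next two theorems.

\begin{theorem}[Dynamical Rademacher theorem]\label{rad}
Let $\F$ be a PBLIFS and let $E\subset\R$ be a Lebesgue null set. Typically, $\Pi_*\mu(E)=0$ for every $\mu\in\mathcal E$. In particular, typically, for every $\mu\in\mathcal E$ all the maps $F_k$ are differentiable $\Pi_*\mu$-almost everywhere.
\end{theorem}

\begin{theorem}\label{meas}
Let $\F$ be a PBLIFS.
\begin{enumerate}
\item Typically, for every $\mu\in\mathcal E$ the measure $\Pi_*\mu$ is exact dimensional of dimension $\min\{1,h(\mu)/\chi(\mu)\}$.
\item Fix $\mu\in\mathcal E$. Typically, $h(\mu)>\chi(\mu)$ implies $\Pi_*\mu\ll\Leb$.
\end{enumerate}
\end{theorem}

The Main Theorem needs a form of Theorem \ref{rad} that is uniform over all invariant measures. For an invariant $\mu$, let
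\[
\iota_\mu(u):=\lim_{n\to\infty}\log\frac{\mu[u_2\dots u_n]}{\mu[u_1\dots u_n]},\qquad
Z_{\mu,\eta}(u):=\sup_{n\ge0}\big(\eta n-S_n\iota_\mu(u)\big),
\]
with the value $\infty$ where they are undefined. The conditional probability of $u|n$ given $\sigma^nu$ is $\exp(-S_n\iota_\mu(u))$, and $\int\iota_\mu\,d\mu=h(\mu)$. The inequality $Z_{\mu,\eta}(u)\le M$ says that $u$ produces information at rate at least $\eta$, up to an additive constant $M$.

\begin{proposition}[Main Proposition]\label{mainprop}
For all $\eta,M,\eps>0$ there is $\delta>0$ such that every open set $E\subset\R$ with $\Leb(E)\le\delta$ satisfies
\[
\EE\Big[\sup_\mu\ \mu\{u:\ Z_{\mu,\eta}(u)\le M,\ \Pi(u)\in E\}\Big]\le\eps,
\]
where the supremum is over all invariant measures.
\end{proposition}

The expression under the supremum is a Borel function of $(\xi,\mu)$. By the Jankov--von Neumann theorem \cite[18.1]{Kec}, the supremum is $\PP$-measurable, and a measurable family $\xi\mapsto\mu^\xi$ attains it up to any given error.

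\section{The preparation for the proof of the Main Theorem}\label{sec:prep}

\subsection{Chains and sites}
A \texttt{chain} is a finite or infinite word $u$ together with points $x_p$ satisfying $x_{p-1}=F_{u_p}(x_p)$. If $u$ has length $n$, the \texttt{starting point} $x_n\in I$ is prescribed. If $u\in\Sigma$, then $x_p=\Pi(\sigma^pu)$. The points of a second chain $v$ are denoted by $y_p$.

The $p$-th \texttt{step} is the pair $(u_p,x_p)$, and it \texttt{ends} at $x_{p-1}$. Its \texttt{branch} is the letter $u_p$ together with the lap of $f_{u_p}$ containing $x_p$. A \texttt{site} is a pair $(k,Q)$, and the $p$-th step \texttt{visits} it if $u_p=k$ and $x_p\in5Q$. We often use the following remark: if $x_1\in Q$, then every step that visits $(u_1,Q)$ ends within $|5Q|$ of $x_0$.

\begin{fact}\label{closing}
Let $p<q$ and $|x_p-x_q|\le\kappa$. Then the periodic sequence $w=(u_{p+1}\dots u_q)^\infty$ satisfies $|x_{p+t}-\Pi(\sigma^tw)|\le\kappa/(1-\rho)$ for $0\le t\le q-p$.
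\end{fact}
\begin{proof}
The $\rho$-Lipschitz map $F_{u_{p+1}\dots u_q}$ fixes $\Pi(w)$ and sends $x_q$ to $x_p$. This gives $|x_q-\Pi(w)|\le\kappa/(1-\rho)$. The other points are images of these two under contractions.
\end{proof}

\begin{fact}\label{vary}
Let $F_k$ and $\widetilde F_k=F_k+\gamma_k$ correspond to two values of $\xi$. Let $x_p,\widetilde x_p$ be the chains of the same word, with the same starting point if the word is finite. Then
\[
|\widetilde x_0-x_0-\gamma_{u_1}(x_1)|\le\sum_{p\ge2}\rho^{p-1}|\gamma_{u_p}(x_p)|.
\]
\end{fact}
\begin{proof}
Iterate $\widetilde x_{p-1}-x_{p-1}=\widetilde F_{u_p}(\widetilde x_p)-\widetilde F_{u_p}(x_p)+\gamma_{u_p}(x_p)$.
\end{proof}

Fix $N$ such that
\[
\tau:=\sum_{p>N}\rho^{p-1}\le c(1-\rho)/8 .
\]
The projection of a sequence of period at most $N$ is called a \texttt{short periodic point}.

\subsection{Periodic points}
\begin{lemma}\label{per}
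Typically, $\Pi$ is injective on the periodic sequences, and no periodic sequence projects to a turning point.
\end{lemma}
\begin{proof}
Suppose that two distinct periodic sequences have the same projection. Regard each step $(k,x)$ of their chains as an edge from $x$ to $F_k(x)$. This gives a finite, strongly connected directed graph. Some vertex $z$ has two incoming edges $e\ne e'$, since otherwise the two sequences would coincide. Complete $e$ and $e'$ to simple cycles, and let $w,w'$ be their words, so that $\Pi(w^\infty)=\Pi(w'^\infty)=z$. The edge $e$ occurs once in the first cycle and does not occur in the second. Hence there is a dyadic interval $Q$ containing the source of $e$ such that no other edge of the two cycles visits $(w_1,Q)$.

Fix $w,w',Q$ and all variables except $\xi_{w_1,Q}$. For all values of $\xi_{w_1,Q}$ at which this situation occurs, the second cycle is the same. So $z$ is the same, and so is $x_1=F_{w_2\dots w_{|w|}}(z)$. The equation $F_{w_1}(x_1)=z$ now determines $\xi_{w_1,Q}$. The situation therefore has probability zero, and there are countably many triples $(w,w',Q)$.

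A periodic turning point $z$ also lies on a simple cycle, and the same argument applies.
\end{proof}

For $r>0$, let $G_r$ be the following event: the projections of distinct sequences of period at most $N$ are more than $r$ away from each other and from the turning points. By Lemma \ref{per}, $\PP(G_r)\to1$ as $r\to0$. We only use values of $r$ for which distinct turning points are more than $2r$ apart.

\subsection{Transversality}
\begin{lemma}\label{trans}
For every such $r$ there is $C$ with the following properties. For all $u,v\in\Sigma$, all $\delta>0$ and all turning points $b$,
\begin{enumerate}
\item $\PP\big(G_r,\ |x_0-y_0|\le\delta,\text{ the first steps have different branches}\big)\le C\delta$,
\item $\PP\big(G_r,\ |x_0-b|\le\delta\big)\le C\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $r'=(1-\rho)r/10$. Fix a generation $j$ with $\kappa:=5\cdot2^{-j}\le(1-\rho)r'/10$, and put $a=a_j$. We may assume that $\delta\le\kappa$. We split each event into a bounded number of subevents and attach a site of generation $j$ to each of them. We show that, when all other variables are fixed, any two values of the variable of this site that lie in the subevent differ by $O(\delta)$. The lemma then follows from Fubini's theorem. Let $t>0$ be the difference of two such values.

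\emph{Part (a), Case 1: $u_1\ne v_1$ or $|x_1-y_1|\ge r'$.} Suppose that $|x_0-x_p|\le\kappa$ and $|y_0-y_q|\le\kappa$ for some $1\le p,q\le N$. By Fact \ref{closing} and the definition of $G_r$, we have $(u|p)^\infty=(v|q)^\infty$. Then $u_1=v_1$ and $|x_1-y_1|<r'$, a contradiction. So, by symmetry, we may assume that $|x_0-x_p|>\kappa$ for $1\le p\le N$.

Take the site $(u_1,Q)$ with $x_1\in Q$. It is not visited by the steps $2,\dots,N$ of $u$, nor by the first step of $v$. We claim that at most one of the steps $2,\dots,N$ of $v$ visits it. Suppose that the steps $p+1<q+1$ both do. Then $|y_0-y_p|\le2\kappa$ and $|y_p-y_q|\le\kappa$. As before, it follows that $(v_1\dots v_p)^\infty=(v_{p+1}\dots v_q)^\infty$. Hence $v_1=v_{p+1}=u_1$ and $|y_1-y_{p+1}|\le3\kappa/(1-\rho)$. This gives $|x_1-y_1|<r'$, a contradiction. By Fact \ref{vary},
\[
2\delta\ge at(1-\rho-2\tau)\ge at(1-\rho)/2 .
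\]

\emph{Part (a), Case 2: $u_1=v_1$ and $|x_1-y_1|<r'$.} Now $x_1$ and $y_1$ lie in adjacent laps, within $r'$ of their common endpoint $b$. We fix these laps and take the site $(u_2,Q)$ with $x_2\in Q$. A visit by the first step of either chain would give $|x_1-x_2|\le2r'$. A visit by a step $p+1\in[3,N+1]$ would give $|x_1-x_p|\le2r'$ or $|y_1-y_p|\le2r'$. In each case Fact \ref{closing} yields a short periodic point within $r$ of $b$, so there are no such visits.

Apply Fact \ref{vary} to $\sigma u$ and $\sigma v$. When the variable increases by $t$, the point $x_1$ increases by at least $at(1-\tau)$, and $y_1$ decreases by at most $at\tau$. The values of $F_{u_1}$ at the original points $x_1,y_1$ do not change. Since $F_{u_1}$ is increasing on one of the two laps and decreasing on the other,
\[
2\delta\ge at\big(c(1-\tau)-\tau\big)\ge act/2 .
\]

\emph{Part (b).} Take the site $(u_1,Q)$ with $x_1\in Q$. A visit by one of the steps $2,\dots,N$ would produce a short periodic point within $r$ of $b$. Hence $2\delta\ge at(1-\tau)$.
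\end{proof}

\section{The proof of Theorems \ref{main}--\ref{meas} assuming the Main Proposition}\label{sec:thms}

Let $E$ be a null set. By the theorems of Lebesgue and Egorov, there are open sets $E_1\supset E_2\supset\dots\supset E$ with $\Leb(E_q)\to0$ such that the difference quotients of each $f_k$ converge uniformly on $I\setminus E_q$. The same is then true for $F_k$, for every $\xi$. Consequently, on the compact set
\[
K_q:=\{u\in\Sigma:\Pi(\sigma u)\notin E_q\}
\]
the function $\varphi_0$ is continuous and $\varphi_r\to\varphi_0$ uniformly. By the Main Proposition and monotonicity in $q$, $\eta$ and $M$, typically
\begin{equation}\label{R}
\lim_{q\to\infty}\ \sup_\mu\ \mu\{Z_{\mu,\eta}\le M,\ \Pi\in E_q\}=0\qquad\text{for all }\eta,M>0 .
\end{equation}
In this section we assume that $\xi$ satisfies \eqref{R} and the conclusion of Lemma \ref{per}.

\begin{proof}[Proof of Theorem \ref{rad}]
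Let $\mu\in\mathcal E$ and $0<\eta<h(\mu)$. By the ergodic theorem, $Z_{\mu,\eta}<\infty$ almost everywhere. So \eqref{R} gives $\Pi_*\mu(\bigcap_qE_q)=0$. The set $\bigcap_qE_q$ contains $E$ and all points of non-differentiability in $I$.
\end{proof}

\subsection{The dimension of the measures}
Let $u\in\Sigma$ and $y\in I$, and compare the chain of $u$ with the chain of $u|n$ starting at $y$. Their points of index $p$ are at most $|I|\rho^{n-p}$ apart. Hence, for $0<r\le|I|$,
\begin{equation}\label{length}
\log|F_{u|n}(I)|\le S_n\varphi_r(u)+O\big(1+\log(|I|/r)\big).
\end{equation}

\begin{lemma}\label{dist}
Let $\mu\in\mathcal E$, $\chi=\chi(\mu)$ and $\eps>0$. For $\mu$-almost every $u$ there is $L$ such that, for all $n\ge0$ and all intervals $J$ with $x_n\in J\subset I$,
\[
|F_{u|n}(I)|\le Le^{-n(\chi-\eps)},\qquad|F_{u|n}(J)|\ge L^{-1}e^{-n(\chi+\eps)}|J| .
\]
\end{lemma}
\begin{proof}
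The first inequality follows from \eqref{length} with a small fixed $r$ and the ergodic theorem. For the second, let $\varphi_r^-(u)$ be the infimum of $\log(|F_{u_1}(J)|/|J|)$ over the intervals $J\ni x_1$ with $0<|J|\le r$. Then $\log(c/D)\le\varphi^-_r\le0$. By Theorem \ref{rad}, $\varphi_r^-\to\varphi_0$ almost everywhere. Fix $r$ with $\int\varphi_r^-d\mu>-\chi-\eps$. All but $O_r(1)$ of the intervals $F_{u_{p+1}\dots u_n}(J)\ni x_p$ have length at most $r$. So $\log|F_{u|n}(J)|\ge\log|J|+S_n\varphi_r^-(u)-O_r(1)$, and the ergodic theorem applies again.
\end{proof}

For $u\ne v$ in $\Sigma$, let $l(u,v)$ be the number of initial steps in which their chains have the same branches. If $l(u,v)=l$, then $u|l=v|l$ and $F_{u|l}$ is monotone between $x_l$ and $y_l$. For $u$ as in Lemma \ref{dist}, this gives
\begin{equation}\label{pull}
|x_l-y_l|\le Le^{l(\chi+\eps)}|x_0-y_0| .
\end{equation}

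Let $\mathcal M\subset\mathcal E$ be the countable set of stationary Markov measures of finite order with positive rational transition probabilities. We use two standard consequences of Markov approximation, valid for every ergodic $\mu$. First, there are $\mm_p\in\mathcal M$ with $\mm_p\to\mu$ weakly and $h(\mm_p)\to h(\mu)$. Second, for every $\eps>0$ there is $\mm\in\mathcal M$ such that, for $\mu$-almost every $u$ and some $L=L(u)$,
\begin{equation}\label{ref}
\mm[u_{l+1}\dots u_{l+n}]\ge L^{-1}e^{-nh(\mu)-\eps(l+n)}\qquad\text{for all }l,n\ge0 .
\end{equation}
For the latter, take transition probabilities close to the conditional probabilities of $\mu$ of a high order, and apply the ergodic theorem to their logarithms.

\begin{proof}[Proof of Theorem \ref{meas}]
(a) Call two words $w,w'\in[m]^n$ \emph{$\delta$-close} if the chains of $w1^\infty$ and $w'1^\infty$ satisfy one of the following conditions:
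\begin{itemize}
\item their first steps have different branches and $|x_0-y_0|\le\delta+2|I|\rho^n$;
\item $x_1$ or $y_1$ is within $|I|\rho^{n-1}$ of a turning point.
\end{itemize}
If some sequences beginning with $w$ and $w'$ have different first branches and projections at distance at most $\delta$, then $w$ and $w'$ are $\delta$-close. For $\mm\in\mathcal M$, let $X_n(\delta)$ be the $\mm\times\mm$-measure of the $\delta$-close pairs. Lemma \ref{trans} gives $\EE[\one_{G_r}X_n(\delta)]\le C\delta$ for $\delta\ge\rho^n$. Apply the Borel--Cantelli lemma to the $O(n)$ values $\delta=2^t\rho^n\le2$. We obtain that typically, for all $\mm\in\mathcal M$ and all large $n$,
\begin{equation}\label{X}
X_n(\delta)\le n^4\delta\qquad\text{for all }\delta\ge\rho^n .
\end{equation}

Fix such a $\xi$ and any $\mu\in\mathcal E$. Write $h=h(\mu)$, $\chi=\chi(\mu)$ and $\alpha=\min\{1,h/\chi\}$. The upper local dimension of $\Pi_*\mu$ is at most $\alpha$ almost everywhere, by Lemma \ref{dist} and the Shannon--McMillan--Breiman theorem.

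For the lower bound, fix $\eps$ and $\mm$ as in \eqref{ref}. Let $\Omega$ be the set of those $u$ for which Lemma \ref{dist}, \eqref{ref} and the estimates $|\log\mu[u|n]+nh|\le\eps n+\log L$, $n\ge0$, hold with a common constant $L$. Then $\mu(\Omega)\to1$ as $L\to\infty$. Let $\delta=\rho^n$ with $n$ large, and let $l_*=\lceil\log(1/\delta)/\chi\rceil\le n$. We estimate the $\mu\times\mu$-measure of the pairs $(u,v)\in\Omega^2$ with $|x_0-y_0|\le\delta$.

The pairs with $l(u,v)\ge l_*$ share a prefix of length $l_*$, so their measure is at most $e^{O(\eps n)}\delta^{h/\chi}$. Now let $l(u,v)=l<l_*$. There are at most $e^{lh+O(\eps n)}$ possible prefixes $u|l$. By \eqref{pull}, the next $n$ letters of $u$ and of $v$ form an $Le^{l(\chi+\eps)}\delta$-close pair. Moreover, by \eqref{ref},
\[
\mu[u|(l+n)]\le e^{-lh+O(\eps n)}\,\mm[u_{l+1}\dots u_{l+n}],
\]
and likewise for $v$. So, by \eqref{X}, these pairs have measure at most $e^{O(\eps n)}\delta e^{l(\chi-h)}$.

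The total is at most $\delta^{\alpha-O(\eps)}$. By Markov's inequality and the Borel--Cantelli lemma, $\Pi_*(\mu|_\Omega)$ has lower local dimension at least $\alpha-O(\eps)$ almost everywhere. By the density theorem, the same bound holds for $\Pi_*\mu$ at $\Pi_*(\mu|_\Omega)$-almost every point. Let $L\to\infty$ and then $\eps\to0$.

(b) For rational $\gamma,\eps>0$ and $L\in\mathbb N$, put
\begin{multline*}
W(\delta):=\frac1\delta\sum_{l\ge0}(\mu\times\mu)\big\{(u,v):\ l(u,v)=l,\\
\mu[u|l]\le Le^{-l(\gamma+\eps)},\ |x_l-y_l|\le L\delta e^{l\gamma}\big\}.
\end{multline*}
Lemma \ref{trans}(a), applied to $\sigma^lu$ and $\sigma^lv$, gives $\EE[\one_{G_r}W(\delta)]\le CL^2\sum_le^{-l\eps}$. By Fatou's lemma, typically $\liminf_nW(1/n)<\infty$ for all $\gamma,\eps,L$.

Suppose that $h(\mu)>\chi(\mu)$, and choose $\chi(\mu)<\gamma<\gamma+\eps<h(\mu)$. Let $\Omega$ be the set of those $u$ for which $\mu[u|l]\le Le^{-l(\gamma+\eps)}$ for all $l$ and \eqref{pull} holds with the factor $Le^{l\gamma}$. Again $\mu(\Omega)\to1$ as $L\to\infty$, and
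\[
\int_\Omega\frac{\Pi_*\mu(B(x_0,\delta))}{\delta}\,d\mu(u)\le W(\delta).
\]
By Fatou's lemma, the lower density of $\Pi_*\mu$ is finite almost everywhere. Hence $\Pi_*\mu\ll\Leb$ by \cite[Theorem 2.12]{Mat}.
\end{proof}

\subsection{Weak limits}
The next lemma replaces the continuity of the potential. We extend $h$ and $\chi$ homogeneously to finite invariant measures.

\begin{lemma}\label{limit}
Let the invariant measures $\mu_p$ converge weakly to $\mu$, let $0\le r_p\to0$, and let $\eta>0$. There is a finite invariant measure $\nu\le\mu$, possibly zero, such that along a subsequence
\begin{gather*}
\lim h(\mu_p)\le h(\nu)+\eta,\\
-\chi(\nu)+(1-\nu(\Sigma))\log c\ \le\ \lim\int\varphi_{r_p}\,d\mu_p\ \le\ -\chi(\nu).
\end{gather*}
\end{lemma}
\begin{proof}
Fix $p$, and write $\iota=\iota_{\mu_p}$ and $Z=Z_{\mu_p,\eta}$. We have $\mu_p\{\iota>t\}\le me^{-t}$, so $\iota$ is bounded in $L^2(\mu_p)$ uniformly in $p$. For $M\in\mathbb N$ put
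\[
V:=\max\{0,1-Z/M\},\qquad\nu_{p,M}:=(V\circ\sigma)\,\mu_p .
\]
Since $Z=\max\{0,\eta-\iota+Z\circ\sigma\}$, we have $|V-V\circ\sigma|\le(\eta+\iota)/M$. As $\sigma_*\nu_{p,M}=V\mu_p$, the measure $\nu_{p,M}$ is invariant up to an error $O(1/M)$ in total variation.

Next we show that $\nu_{p,M}$ retains most of the entropy, using Garsia's proof of the maximal ergodic theorem. Let $Z_n=\max_{0\le l\le n}(\eta l-S_l\iota)$. For $t\ge0$,
\[
(Z_n-t)^+\le(\eta-\iota)\one_{\{Z_n>t\}}+(Z_n-t)^+\circ\sigma .
\]
Integrating and letting $n\to\infty$, we get $\int_{\{Z>t\}}\iota\,d\mu_p\le\eta$. Averaging over $t\in[0,M]$ gives $\int\iota\,(1-V)\,d\mu_p\le\eta$.

For a finite measure $\nu$ on $\Sigma$, let $H(\nu)$ be the conditional entropy of $u_1$ given $\sigma u$, extended homogeneously. It is the infimum of the continuous functions obtained by conditioning on $u_2\dots u_n$, so it is weakly upper semicontinuous. The measures $\nu_{p,M}$ and $\mu_p$ have the same conditional distributions of $u_1$ given $\sigma u$. Therefore
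\[
H(\nu_{p,M})=\int\iota\cdot(V\circ\sigma)\,d\mu_p\ge h(\mu_p)-\eta-O(1/M).
\]
Pass to a subsequence along which $h(\mu_p)$ and $\int\varphi_{r_p}d\mu_p$ converge and $\nu_{p,M}\to\nu_M$ weakly for every $M$. The measures $\nu_M\le\mu$ increase to an invariant measure $\nu$. By upper semicontinuity, $h(\nu)=H(\nu)\ge\lim h(\mu_p)-\eta$.

The measure $\nu_{p,M}$ is carried by $\{Z\circ\sigma\le M\}$. So \eqref{R} implies that $\sup_p\nu_{p,M}(\Sigma\setminus K_q)\to0$ as $q\to\infty$. The same holds for $\nu_M$, because $\Sigma\setminus K_q$ is open. Extending $\varphi_0|_{K_q}$ to a continuous function with values in $[\log c,0]$, we conclude that
\[
\lim_p\int\varphi_{r_p}\,d\nu_{p,M}=\int\varphi_0\,d\nu_M .
\]
The mass of $\mu_p-\nu_{p,M}$ tends to $1-\nu_M(\Sigma)$, and $\log c\le\varphi_{r_p}\le0$. Now let $M\to\infty$.
\end{proof}

\subsection{The proof of the Main Theorem}
\begin{proof}[Proof of Theorem \ref{main}]
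(c) The interval $I^{\F^\xi}\subset I$ contains $\Lambda$, and it is non-degenerate by Lemma \ref{per}. Let $\mu\in\mathcal E$ and $\eps>0$. By Lemma \ref{dist} and the Shannon--McMillan--Breiman theorem, for large $n$ at least $e^{n(h(\mu)-\eps)}$ words $w\in[m]^n$ satisfy $|I_w|\ge e^{-n(\chi(\mu)+2\eps)}$. So $\Phi(s)\ge h(\mu)-s\chi(\mu)$ for $s>0$, which gives $s_\xi\ge h(\mu)/\chi(\mu)$.

Conversely, let $0<s<s_\xi$. Since $\Phi$ is strictly decreasing, there are $\eta>0$ and $n_p\to\infty$ such that $\sum_{w\in[m]^{n_p}}|I_w|^s\ge e^{2\eta n_p}$. Concatenate independent words of length $n_p$, chosen with probabilities $\pi_w$ proportional to $|I_w|^s$. Let $\mu_p$ be the average of the first $n_p$ shifts of the resulting measure. Then $\mu_p$ is invariant, and
\[
n_ph(\mu_p)+s\sum_w\pi_w\log|I_w|=\log\sum_w|I_w|^s\ge2\eta n_p .
\]
By \eqref{length} with $r_p=|I|\rho^{\sqrt{n_p}}$, we get $h(\mu_p)+s\int\varphi_{r_p}d\mu_p\ge2\eta-o(1)$. Lemma \ref{limit}, applied to a convergent subsequence, yields a finite invariant measure $\nu$ with $h(\nu)-s\chi(\nu)\ge\eta$. Some ergodic component $\mu$ of $\nu$ satisfies $h(\mu)>s\chi(\mu)>0$. This proves (c).

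(a) The lower bound for $\dim_{\rm H}\Lambda$ follows from (c) and Theorem \ref{meas}(a). The upper bound for the box dimension is \eqref{upper}.

(b) As $\mathcal M$ is countable, we may assume that Theorem \ref{meas}(b) holds for all its elements. Let $s_\xi>1$. By (c), some $\mu\in\mathcal E$ has $h(\mu)>\chi(\mu)$. Take $\mm_p\in\mathcal M$ with $\mm_p\to\mu$ and $h(\mm_p)\to h(\mu)$, and apply Lemma \ref{limit} with $r_p=0$. Since $\mu$ is ergodic, $\nu=\lambda\mu$ with $1-\eta/h(\mu)\le\lambda\le1$. Along a subsequence we therefore have
\[
\lim\chi(\mm_p)\le\chi(\mu)+\eta|\log c|/h(\mu).
\]
If $\eta$ is small, then $h(\mm_p)>\chi(\mm_p)$ for some $p$. Thus $\Lambda$ carries the absolutely continuous measure $\Pi_*\mm_p$.
\end{proof}

\section{The proof of the Main Proposition}\label{sec:prop}

\subsection{Few words connect two given points}
\begin{lemma}\label{sep}
There is a constant $A\ge1$ such that typically, for all large $\ell$, all $z\in I$ and all $z'\in\R$,
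\[
\#\big\{u\in[m]^\ell:\ |F_u(z)-z'|\le\exp(-\ell^A)\big\}\le\ell^A .
\]
\end{lemma}
\begin{proof}
Put $r_i=\exp(-\ell^{2\cdot3^i})$ for $0\le i\le B+1$. There are at most $m^{\ell+1}$ sequences of period at most $\ell$. By Lemma \ref{trans} and the Borel--Cantelli lemma, typically the following holds for all large $\ell$.
\begin{itemize}
\item[$(*)$] The projections of the sequences of period at most $\ell$ are more than $\sqrt{r_0}$ away from the turning points. If two such sequences have different first branches, then their projections are more than $\sqrt{r_0}$ apart.
\end{itemize}
In Steps 1 and 2 we fix $i\le B$ and write $r=r_i$ and $\delta=r_{i+1}$. Thus $\log(1/\delta)=\log^3(1/r)$. We also fix a $\delta$-net of $I$ with $O(1/\delta)$ points.

\emph{Step 1: merging points.} Let $z$ belong to the net. Consider two chains $u,v$ of lengths at most $\ell$ that start at $z$. We call $x_0$ a \emph{merging point} for $z$ if $|x_0-y_0|\le\delta^{2/3}$ and, in addition, $u_1\ne v_1$ or $|x_1-y_1|\ge r$. We claim that typically, for all large $\ell$ and every $z$ in the net, the merging points can be covered by $K:=m^{N+1}+4N+1$ intervals of length $2r$.

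If this fails for $z$, then there are $4N+2$ merging points that are more than $r$ away from each other and from the short periodic points. Choose $j$ with
\[
(1-\rho)r/20<\kappa:=5\cdot2^{-j}\le(1-\rho)r/10 .
\]
Attach to each of these merging points its two chains and the site $(u_1,Q)$ of generation $j$ with $x_1\in Q$. Call the first $N$ steps of a chain \emph{early}. The first step of $v$ does not visit this site. By Fact \ref{closing}, neither do the steps $2,\dots,N$ of $u$ and $v$, since $x_0$ is far from the short periodic points.

Any step visits at most one of the $4N+2$ sites, because the merging points are more than $2\kappa$ apart. Each merging point has at most $2N$ early steps, and $2N(4N+2)<\binom{4N+2}2$. Hence there are two merging points such that the site of neither is visited by an early step of the other.

Fix $z$, the four words, the two sites and all other variables. Suppose that two values of the pair of remaining variables both produce this situation, and that they differ by $(t,t')$ with, say, $|t|\ge|t'|$. Fact \ref{vary}, applied to the chains of the first merging point, gives $2\delta^{2/3}\ge a_j|t|(1-4\tau)$. So the situation has probability $O(\delta^{4/3}/a_j^2)$. Summing over $z$, the words and the sites, we bound the probability of failure by
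\[
O\big(m^{4\ell}\,\delta^{1/3}\,r^{-2}a_j^{-2}\big).
\]
This is summable in $\ell$, because $\log(1/a_j)=O(\log^2(1/r))$ and $\log(1/r)\ge\ell^2$. The claim follows.

\emph{Step 2: chains that avoid the turning points.} Let $z\in I$, $z'\in\R$ and $n\le\ell$. We show that at most $(D\ell)^K$ chains of length $n$ starting at $z$ have the following properties: $|x_0-z'|\le\delta$, and $x_1,\dots,x_{n-1}$ are at distance at least $r$ from the turning points.

Move $z$ to the net. The chains then satisfy the same conditions with $2\delta$ and $r/2$ in place of $\delta$ and $r$. Arrange them in a tree whose nodes of depth $p$ are the sequences of their first $p$ branches. The leaves correspond to the chains, and every node has at most $D$ children. Two chains through a node of depth $p$ satisfy
\[
|x_p-y_p|\le4\delta c^{-p}\le\delta^{2/3}.
\]
If they pass through different children, then $u_{p+1}\ne v_{p+1}$ or $|x_{p+1}-y_{p+1}|\ge r$, so $x_p$ is a merging point. Colour each node that has more than one child by one of the $K$ intervals of Step 1 that contains such a point $x_p$.

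No coloured node has two incomparable descendants of its own colour. Suppose that a node of depth $p_0$ has such descendants, of depths $q$ and $q'$. Let $u,v$ be chains through them, and let $p\ge p_0$ be the depth of their last common ancestor. Then $|x_{p_0}-x_q|\le3r$ and $|y_{p_0}-y_{q'}|\le3r$. Consider the periodic sequences
\[
\sigma^{p-p_0}(u_{p_0+1}\dots u_q)^\infty\qquad\text{and}\qquad\sigma^{p-p_0}(v_{p_0+1}\dots v_{q'})^\infty .
\]
By Fact \ref{closing}, the first two points of their chains are within $3r/(1-\rho)$ of $x_p,x_{p+1}$ and of $y_p,y_{p+1}$, respectively. By the first part of $(*)$, their first branches are those of the $(p+1)$-st steps of $u$ and $v$, which are different. Their projections are $O(r)$ apart, and this contradicts the second part of $(*)$.

It follows by induction that a subtree containing at most $K'$ colours has at most $(D\ell)^{K'}$ leaves. Indeed, this is clear for $K'=0$. Otherwise, all nodes of the subtree that have the colour of its top coloured node lie on one path. Removing this path leaves at most $(D-1)\ell$ subtrees, each with fewer colours.

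\emph{Step 3: general chains.} Consider a chain of length $\ell$ from $z$ with $|x_0-z'|\le r_{B+1}$. By $(*)$ and Fact \ref{closing}, it comes within $r_0$ of each turning point at most once. Hence there is $i\in\{0,\dots,B\}$ such that none of its points has distance in $(r_{i+1},r_i)$ from the set of turning points. Cut the chain at those of the points $x_1,\dots,x_{\ell-1}$ that are within $r_{i+1}$ of a turning point.

There are at most $(B+1)(\ell+1)^B$ choices for $i$, the positions of the cuts and the corresponding turning points. Once they are fixed, choose the at most $B+1$ pieces one after another, beginning at $z$. Each piece has a known starting point, and Step 2 applies to it. So the number of chains is at most $(B+1)(\ell+1)^B(D\ell)^{K(B+1)}$, and the lemma holds for a suitable $A$.
\end{proof}

\subsection{Close returns are rare}
Put $j(n):=\lceil(\log n)^{5A}\rceil$.

\begin{lemma}\label{return}
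Given $\eta,M,\ell_0$, there is $n_0$ with the following property. Suppose that $\xi$ satisfies the estimate of Lemma \ref{sep} for all $\ell\ge\ell_0$. Then, for every $n\ge n_0$ and every invariant $\mu$,
\[
\mu\Big\{Z_{\mu,\eta}\le M,\ \min_{1\le q\le2n}|x_0-x_q|\le7\cdot2^{-j(n)}\Big\}\le\frac1n .
\]
\end{lemma}
\begin{proof}
Let $\ell\ge\ell_0$, and let $S$ be a set of at most $P$ points that depends only on $\sigma^\ell u$. If $Z_{\mu,\eta}(u)\le M$, then the conditional probability of $u|\ell$ given $\sigma^\ell u$ is at most $e^{M-\eta\ell}$. Since $x_0=F_{u|\ell}(x_\ell)$, Lemma \ref{sep} gives
\begin{equation}\label{hit}
\mu\big\{Z_{\mu,\eta}\le M,\ \operatorname{dist}(x_0,S)\le\exp(-\ell^A)\big\}\le P\ell^Ae^{M-\eta\ell}.
\end{equation}
Take $\ell=\lceil\log^2n\rceil$. For large $n$ we have $7\cdot2^{-j(n)}/(1-\rho)\le\exp(-\ell^{2A})$. For the returns with $q\ge\ell$, apply \eqref{hit} to $S=\{x_\ell,\dots,x_{2n}\}$. A return with $q<\ell$ places $x_0$ within $\exp(-\ell^{2A})$ of the projection of a sequence of period less than $\ell$, by Fact \ref{closing}. For these returns, apply \eqref{hit} with $\ell^2$ in place of $\ell$, taking for $S$ the set of these projections. The total measure is at most
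\[
2n\ell^Ae^{M-\eta\ell}+m^\ell\ell^{2A}e^{M-\eta\ell^2},
\]
which is at most $1/n$ for large $n$.
\end{proof}

\subsection{The information carried by an invariant measure}
Fix a large integer $n_1$, and define
\[
n_{i+1}:=\big\lfloor\exp\big(n_i^{1/(11A)}\big)\big\rfloor,\qquad j_i:=j(n_i),\qquad\delta_i:=2^{-2j_i^2}.
\]
Note that $j_{i+1}\le n_i^{5/11}+1$. If $n_1$ is large enough, then the sequences $n_i$ and $j_i$ are strictly increasing, and for all $i\ge1$
\begin{equation}\label{scales}
\max\{1,|I|\}\,\rho^{n_i}\le\delta_{i+1}^2,\qquad m^{4n_i}\le\sqrt{n_{i+2}},\qquad\frac{11a_{j_i}}{1-\rho}\le\frac{2^{-j_i}}{20}.
\end{equation}

Let $\xi\mapsto\mu^\xi$ be any measurable family of invariant measures. Choose $\xi$ according to $\PP$, and then choose $u$ according to $\mu^\xi$. We write $\mathbf P$ and $\mathbf E$ for the resulting probability and expectation. Let
\[
\mathcal I_n:=H(u|n)-H\big(u|n\ \big|\ \xi\big)
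\]
be the mutual information between the word $u|n$ and $\xi$. The constants below do not depend on the family $\mu^\xi$.

\begin{lemma}\label{info}
We have $\sum_{i\ge3}\mathcal I_{4n_i}/n_i\le C$.
\end{lemma}
\begin{proof}
Put $h_n=H(u|n\mid\xi)/n\in[0,\log m]$. For $\ell\le n$, cut $u|n$ into $\lfloor n/\ell\rfloor$ blocks of length $\ell$ and a remainder. Let $T$ be the empirical distribution of the blocks. It takes at most $(n+1)^{m^\ell}$ values, and each value comes from at most $\exp(\lfloor n/\ell\rfloor H(T))$ sequences of blocks \cite[Section 11.1]{CT}.

By invariance, the conditional expectation of $T$ given $\xi$ is the distribution of $u|\ell$ under $\mu^\xi$. Concavity of entropy gives $\mathbf E H(T)\le\ell h_\ell$. Therefore
\[
\frac{\mathcal I_n}n\le h_\ell-h_n+\frac{m^\ell\log(n+1)+\ell\log m}n .
\]
Take $n=4n_i$ and $\ell=4n_{i-2}$. The differences $h_\ell-h_n$ telescope, and the last terms are summable by \eqref{scales}.
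\end{proof}

\subsection{Fresh orbits miss small sets}
Fix a level $i$, and write $n=n_i$ and $j=j_i$. Let $\overline F_k$ be given by \eqref{noise} with the terms of generations $\ge j$ omitted. For $u\in\Sigma$, put $\overline x_q=\overline F_{u_{q+1}\dots u_{q+n}}(0)$. We have $|F_k-\overline F_k|\le11a_j$, so Fact \ref{vary} and \eqref{scales} give
\begin{equation}\label{coarse}
|\overline x_q-x_q|\le2^{-j}/10\qquad\text{for all }q,\ u\text{ and }\xi .
\end{equation}
We call $u$ \texttt{fresh at level $i$} if $|\overline x_0-\overline x_q|>6\cdot2^{-j}$ for $1\le q\le2n$. This property depends only on $u|3n$ and on the variables of generations less than $j$.

\begin{lemma}\label{fresh}
Let $i_0\ge3$ and $0<\delta<1$, and let $E$ be an open set with $\Leb(E)\le\delta$. Then
\[
\mathbf P\big(x_0\in E,\ u\text{ is fresh at all levels }i\ge i_0\big)\le\frac{C+\log(1+1/\delta_{i_0})}{\log(1+1/\delta)}+2\delta_{i_0}.
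\]
\end{lemma}
\begin{proof}
Translate all dyadic grids by the same random amount, uniformly distributed on $[0,1]$ and independent of $(\xi,u)$. This translation is used only in the following definitions. Let $\mathcal G_i(x)$ be the interval of length $\delta_i$ in the translated grid that contains $x$, and put
\[
Y_i(x):=1+\frac{\Leb(E\cap\mathcal G_i(x))}{\delta\,\delta_i},\qquad R_i:=\frac{Y_{i+1}}{Y_i},\qquad\Theta:=\log(1+1/\delta).
\]
The function $R_i$ has mean $1$ on each grid interval of length $\delta_i$, and it is constant on those of length $\delta_{i+1}$. Moreover, $|\log R_i|\le\Theta$. Let $\Omega_i$ be the event that $u$ is fresh at the levels $i_0,\dots,i$. We claim that, for $i\ge i_0$,
\begin{equation}\label{step}
\mathbf E\big[\one_{\Omega_i}\log R_i(x_0)\big]\le\frac{\mathcal I_{4n_i}}{n_i}+\frac{\delta_i}{a_{j_i}}+2\Theta\delta_{i+1}.
\end{equation}

Write $n=n_i$, $j=j_i$ and $a=a_j$. Let $\mathcal T$ be the set of those $t\in\{0,\dots,n-1\}$ for which $\sigma^tu$ is fresh at the levels $i_0,\dots,i$. Let $\widetilde x_q$ be the chain of $u|2n$, under the maps $F_k$, that starts at $\widetilde x_{2n}=\overline x_{2n}$. By \eqref{coarse},
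\begin{equation}\label{near}
|\widetilde x_q-x_q|\le\rho^{2n-q},\qquad|\widetilde x_q-\overline x_q|\le2^{-j}/5\qquad(0\le q\le2n).
\end{equation}
For a fixed grid, the sum
\[
\Psi:=\sum_{t\in\mathcal T}\log R_i(\widetilde x_t)
\]
is a bounded function of $\xi$ and $u|4n$.

We first estimate the $\PP$-expectation of $e^\Psi$ for a fixed word $u|4n$. Fix also the variables of generations less than $j$. This determines $\mathcal T$ and the points $\overline x_q$. For $t\in\mathcal T$, let $Q_t$ be the dyadic interval of generation $j$ that contains $\overline x_{t+1}$, and let $\zeta_t$ be the variable of the site $(u_{t+1},Q_t)$. Whatever the values of the remaining variables, \eqref{near} gives $\psi_{Q_t}(\widetilde x_{t+1})=1$.

No step $q+1$ of the chain $(\widetilde x_q)$ with $t<q<2n$ visits this site. Indeed, a visit would give $|\widetilde x_q-\widetilde x_t|\le5\cdot2^{-j}$, and hence $|\overline x_q-\overline x_t|\le6\cdot2^{-j}$, contrary to freshness. So the variables $\zeta_t$, $t\in\mathcal T$, are distinct, and the points $\widetilde x_{t+1},\dots,\widetilde x_{2n}$ do not depend on $\zeta_t$. The point $\widetilde x_t$ is the sum of $a\zeta_t$ and a quantity that does not depend on $\zeta_t$.

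The mean of $R_i$ on any interval of length $2a$ is at most $1+\delta_i/a$. Integrating out the variables $\zeta_t$ in increasing order of $t$, we obtain
\[
\EE\,e^\Psi\le(1+\delta_i/a)^n\qquad\text{for every fixed word.}
\]
Now return to the joint law of $\xi$ and $u|4n$. Its relative entropy with respect to the product of its marginals is $\mathcal I_{4n}$. By Jensen's inequality, $\mathbf E\Psi$ is at most this relative entropy plus the logarithm of the expectation of $e^\Psi$ under the product measure. Hence
\[
\mathbf E\Psi\le\mathcal I_{4n}+n\delta_i/a .
\]
For $t<n$ we have $|\widetilde x_t-x_t|\le\delta_{i+1}^2$, by \eqref{near} and \eqref{scales}. So the random grid of mesh $\delta_{i+1}$ separates these two points with probability at most $\delta_{i+1}$. Replacing $\widetilde x_t$ by $x_t$ therefore changes $\mathbf E\Psi$ by at most $2n\Theta\delta_{i+1}$. After this replacement, the invariance of $\mu^\xi$ shows that every $t$ contributes the left-hand side of \eqref{step}. This proves \eqref{step}.

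Sum \eqref{step} over $i_0\le i<i_1$. Let $i_*$ be the smaller of $i_1$ and the first level $i\ge i_0$ at which $u$ is not fresh. The left-hand sides add up to $\mathbf E[\log Y_{i_*}(x_0)-\log Y_{i_0}(x_0)]$. We have $Y_{i_0}\le1+1/\delta_{i_0}$ and $\delta_i/a_{j_i}=2^{-j_i^2}/\theta$. So Lemma \ref{info} gives
\[
\mathbf E\log Y_{i_*}(x_0)\le\log(1+1/\delta_{i_0})+C+2\Theta\delta_{i_0}.
\]
The integrand is non-negative. If $x_0\in E$ and $u$ is fresh at all levels $i\ge i_0$, then it tends to $\Theta$ as $i_1\to\infty$, because $E$ is open. Fatou's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}]
Choose $\ell_0$ such that, with probability at least $1-\eps/4$, the estimate of Lemma \ref{sep} holds for all $\ell\ge\ell_0$. Let $n_0$ be given by Lemma \ref{return}. Choose $i_0\ge3$ with $n_{i_0}\ge n_0$ and $\sum_{i\ge i_0}1/n_i+2\delta_{i_0}<\eps/4$. Finally, choose $\delta$ so small that the fraction in Lemma \ref{fresh} is less than $\eps/4$.

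If $u$ is not fresh at level $i$, then \eqref{coarse} gives $|x_0-x_q|\le7\cdot2^{-j_i}$ for some $1\le q\le2n_i$. By Lemmas \ref{return} and \ref{fresh}, every measurable family $\mu^\xi$ therefore satisfies
\[
\mathbf P\big(Z_{\mu^\xi,\eta}(u)\le M,\ x_0\in E\big)\le3\eps/4 .
\]
It remains to take a family that attains the supremum up to $\eps/4$.
\end{proof}

\section{Appendix}

\subsection{Translations are not enough}
\begin{fact}
There is a CPLIFS $\{f_1,f_2,f_3\}$ such that every sufficiently small translation $\F'=\{f_k+t_k\}_{k=1}^3$ satisfies $\dim_{\rm H}\Lambda^{\F'}<s_{\F'}<1$.
\end{fact}
\begin{proof}
Let $\eps=1/100$ and $\beta=(\sqrt5-1)/2$, so that $\beta+\beta^2=1$. Let $U$ be the union of the intervals $[p-\eps,p+\eps]$, $p\in\{0,1,3,9\}$. Define a continuous map $f$ by $f(0)=f(1)=0$, $f(3)=1$ and $f(9)=3$, with slope $\eps$ on the first interval and slope $\beta$ on the other three. On the gaps $f$ is affine, and on the two half-lines it has slope $\eps$. Put $f_1=f_2=f$ and $f_3(x)=9+\eps x/20$.

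Let $|t_k|<\eps/4$, and write $g_k=f_k+t_k$. Each $g_k$ sends $U$ into its interior. The logarithm $\varphi(u)$ of the slope used in the first step of the chain of $u$ depends only on $u|4$. All sufficiently deep cylinder intervals lie in $U$, so the natural pressure at $s$ equals the topological pressure of $s\varphi$. Among any four consecutive steps, one has slope at most $\eps$. Hence $s_{\F'}\le\log81/\log100<1$.

For $x\in[9-\eps,9+\eps]$ we have $g_{122}(x)=\beta^3(x-9)+t_1+t_2=g_{211}(x)$. Thus $g_{1223}=g_{2113}$ on $U$, and the lexicographically least coding of a point of the attractor does not contain the word $2113$. The equilibrium state of a locally constant potential on $\Sigma$ is unique and fully supported. So forbidding this word strictly decreases the root of the pressure, and the new root is an upper bound for $\dim_{\rm H}\Lambda^{\F'}$.
\end{proof}

\subsection{The Rademacher theorem in $\R^d$}
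For an IFS on $\R^d$, define the perturbation \eqref{noise} using dyadic cubes, product bump functions, and vectors $\xi_{k,Q}$ uniformly distributed on $[-1,1]^d$.

\begin{corollary}
Proposition \ref{mainprop} and Theorem \ref{rad} hold for every IFS of bi-Lipschitz contractions of $\R^d$.
\end{corollary}
\begin{proof}
We repeat Sections \ref{sec:prep} and \ref{sec:prop}, with an invariant ball in place of $I$. Branches are now letters, and $B=0$. The length of $5Q$ is replaced by its diameter, and the numerical constants in the distance estimates are adjusted by the factor $\sqrt d$.

In Lemma \ref{trans} only Case 1 occurs, and the bound is $C\delta^d$. In Step 1 of Lemma \ref{sep} the net has $O(\delta^{-d})$ points, and each situation has probability $O((\delta^{2/3}/a_j)^{2d})$, so the sum over $\ell$ still converges. In Lemma \ref{fresh}, $Y_i$ is defined using the volume $\delta_i^d$. The mean of $R_i$ on a cube of side $2a$ is at most $(1+\delta_i/a)^d$, and the grid separates $\widetilde x_t$ from $x_t$ with probability at most $d\delta_{i+1}$. Everything else is unchanged. Theorem \ref{rad} follows as before, using Rademacher's theorem for the last assertion.
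\end{proof}

In particular, for typical bi-Lipschitz systems on $\R^d$ the Lyapunov exponents of all measures in $\mathcal E$ are defined. We do not know whether they determine the dimension when $d\ge2$.

\end{document}
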